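\documentclass[oneside,a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\title{The sharp rigidity estimate for locally univalent\\ hexagonal circle packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Doyle's conjecture, recently proved by Hua and Zhou, says that a locally univalent circle packing of the infinite hexagonal triangulation is regular or a Doyle spiral. We prove a finite version of optimal order. Suppose that a locally univalent packing has $n$ generations, and that the radii of three mutually tangent circles at its center have ratios at most $M\ge2$. If $n$ exceeds a fixed power of $M$, then the packing deviates from a Doyle spiral at its center by $O(M^{3/4}/n)$. Both the rate $1/n$ and the exponent $3/4$ are sharp. The proof compares the packing with discrete analogs of Scherk's surface.

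\medskip
\noindent\textbf{Mathematics Subject Classification (2020):} 52C26, 52C25, 35J70
\end{abstract}

\section{Introduction}\label{sec:1}

Hexagonal circle packings have served as discrete analytic functions since Rodin and Sullivan \cite{RS} used them to approximate Riemann maps. Their packings are univalent, that is, the disks have disjoint interiors. We study the rigidity of finite packings in which disks may overlap.

\begin{defn}
Let $\mathcal T_H$ be the hexagonal triangulation with vertex set $H=\ZZ+\ZZ e^{i\pi/3}$. Let $B_n$ and $S_n$ be the combinatorial ball and sphere of radius $n$ about $0$, and let $\mathcal T_n$ be the subcomplex spanned by $B_n$. A \textbf{circle packing} of $\mathcal T_H$ or $\mathcal T_n$ assigns to each vertex $v$ a circle in $\CC$ of radius $r_v$, so that adjacent circles are externally tangent and faces keep their orientation. It is \textbf{locally univalent} if the six triangles of centers around each interior vertex have total angle $2\pi$. It is a \textbf{Doyle spiral} if $\log r$ is affine. We count the regular packing as a Doyle spiral.
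\end{defn}

Doyle asked whether there are other locally univalent packings of $\mathcal T_H$; see \cite[Open Question 14.9]{St}. Beardon, Dubejko and Stephenson \cite{BDS} showed that there are none in which any two disks coincide or have disjoint interiors. Hua and Zhou \cite{HZ1} obtained the same conclusion when the ratios of adjacent radii are bounded below in one lattice direction. They have now removed this assumption.

\begin{thm}[Hua and Zhou \cite{HZ2,HZ3}]\label{doyle}
Every locally univalent circle packing of $\mathcal T_H$ is a Doyle spiral.
\end{thm}

The analogous statement for orthogonal patterns on the square grid is false, by an example of Schramm \cite{Sch}.

We now turn to finite packings. For univalent packings of $\mathcal T_n$, the Hexagonal Packing Lemma \cite{RS} says that the ratios of radii at the center tend to $1$ as $n\to\infty$. He \cite{He} proved the optimal rate $O(1/n)$, and Doyle, He and Rodin \cite{DHR} found the asymptotic constant. Without univalence, the only finite estimate we know is \cite[Theorem 3.1]{HZ3}. It bounds the oscillation of an angle increment at the center by $O(1/\log n)$, under a nondegeneracy assumption along a lattice line through the center.

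For an edge $e=\{v,w\}$ whose two faces have third vertices $a$ and $b$, put
\[
\kappa_e=\log\frac{r_ar_b}{r_vr_w}.
\]
A packing is a Doyle spiral exactly when all $\kappa_e$ vanish. Let $T_0=\{0,1,e^{i\pi/3}\}$ and $e_0=\{0,1\}$. Define $s_n(M)$ as the supremum of $|\kappa_{e_0}|$ over all locally univalent packings of $\mathcal T_n$ in which the three radii on $T_0$ have ratios at most $M$. Nothing is assumed about the other radii. Our main result determines the order of $s_n(M)$ in both variables.

\begin{thm}\label{main}
There are absolute constants $c,C,K>0$ such that, for all $M\ge2$ and $n\ge M^K$,
\[
c\,\frac{M^{3/4}}{n}\le s_n(M)\le C\,\frac{M^{3/4}}{n}.
\]
\end{thm}

A consequence is a Ring Lemma without univalence, valid on a ball whose radius is proportional to $n$.

\begin{cor}\label{ring}
There are absolute constants $c,C,K>0$ with the following property. Let $M\ge 2$ and $n\ge M^K$, and take a locally univalent packing of $\mathcal T_n$ whose radii on $T_0$ have ratios at most $M$. Then, within distance $cnM^{-3/4}$ of the origin, adjacent radii have ratio at most $2M$ and $|\kappa_e|\le CM^{3/4}/n$.
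\end{cor}

\begin{rem}
\begin{enumerate}[a.]
\item Letting $n\to\infty$ gives Theorem \ref{doyle}, and hence the main theorem of \cite{HZ1}. Our proof does not use these results.
\item Theorem \ref{main} is related to Theorem \ref{doyle} as Heinz's curvature estimate for minimal graphs \cite{Hz} is related to Bernstein's theorem.
\item We do not optimize $K$. We expect that $n\ge CM^{3/4}$ suffices, but we do not prove this.
\end{enumerate}
\end{rem}

The strategy is that of Finn and Osserman \cite{FO}, who bounded the curvature of a minimal graph by showing that it has no second order contact with a Scherk surface. We construct a two-dimensional family of Scherk-type solutions of the continuum limit of the packing equation. They are defined on hexagons, generally nonconvex, and their boundary behavior changes sign four times. Their gradients become infinite along slits inside the hexagons, and the exponent $3/4$ comes from the tips of these slits. We then build exact packings close to these solutions. They give the lower bound, and they form a barrier which the second differences of other packings cannot cross.

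Section \ref{sec:2} collects facts about the angle equations. Section \ref{sec:3} treats the continuous Scherk-type solutions and Section \ref{sec:4} the discrete ones. Theorem \ref{main} and Corollary \ref{ring} are proved in Section \ref{sec:5}.

\section{Preliminaries}\label{sec:2}

Write points of the plane as $z=x+ye^{2\pi i/3}=(x,y)$. The edge directions are then $\omega_1=(1,0)$, $\omega_2=(0,1)$ and $\omega_3=(1,1)$, and $T_0=\{0,\omega_1,\omega_3\}$. A \textbf{slope} $\xi=(p,q)$ is the linear function $\xi\cdot z=px+qy$. We put $\|\xi\|=\max(|p|,|q|,|p+q|)$.

For a function $u=\log r$, let $\nabla u(T)$ be the slope of its affine interpolation on a face $T$. The largest ratio of radii on $T$ is $e^{\|\nabla u(T)\|}$. At a vertex, $|\nabla u-\xi|$ means the maximum over the six incident faces, and $|\nabla^2u|$ means the maximum of $|\kappa_e(u)|$ over the six incident edges.

The letters $c,C$ denote positive constants, and $\Lambda$ denotes a quantity of the form $M^C$. All three may change from line to line. In estimates involving $\Lambda$, the slope $\xi$ satisfies $\|\xi\|\le\log M+3$. A hypothesis $\delta\le1/\Lambda$ is understood with a sufficiently large exponent.

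\subsection{The angle equations}
Let $\theta_v^T(u)$ be the angle at $v$ of the triangle of centers of $T$, and let $\Theta_v(u)=\sum_{T\ni v}\theta_v^T(u)$. We call $u$ \textbf{flat on $B_n$} if $\Theta_v(u)=2\pi$ for all $v\in B_{n-1}$. These are exactly the logarithmic radii of locally univalent packings of $\mathcal T_n$. Affine functions are flat. The inradius $\rho$ of a face with radii $r_1,r_2,r_3$ satisfies
\begin{equation}\label{angles}
\rho^2=\frac{r_1r_2r_3}{r_1+r_2+r_3},\qquad \tan\frac{\theta_i}2=\frac{\rho}{r_i},\qquad \frac{\partial\theta_i}{\partial u_j}=\frac{\rho}{r_i+r_j}\le\frac12\quad(i\ne j).
\end{equation}
The logarithm of the last derivative is Lipschitz in $u$. As in \cite{HZ1}, integration along the segment from $u$ to $u+g$ gives
\begin{equation}\label{compare}
\theta_v^T(u+g)-\theta_v^T(u)=\sum_{w\in T\setminus\{v\}}\eta^T_{vw}(g_w-g_v),\qquad 0<\eta^T_{vw}=\eta^T_{wv}\le\tfrac12 .
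\end{equation}
Thus $\Theta_v(u+g)-\Theta_v(u)=\Delta_\eta g(v)$, where $\Delta_\eta$ is a graph Laplacian with positive weights. In particular, the difference of two flat functions is harmonic. Keeping only the initial part of the segment, we also get
\begin{equation}\label{weights}
\eta^T_{vw}\ge\Lambda^{-1}\min\big(1,|\nabla g(T)|^{-1}\big)\qquad\text{if }\|\nabla u(T)\|\le\log M+3 .
\end{equation}

The linearization of $\Theta$ at the slope $\xi=(p,q)$ is
\[
L_\xi f(v)=\sum_{i=1}^3c_i(\xi)\big(f(v+\omega_i)+f(v-\omega_i)-2f(v)\big).
\]
Put $A=e^{-p/2}$, $B=e^{-q/2}$, $D=(1+B^2+A^2B^2)^{1/2}$ and $D'=(1+A^2+A^2B^2)^{1/2}$. By \eqref{angles},
\begin{equation}\label{ci}
c_1=\frac{A}{1+A^2}\Big(\frac1D+\frac{AB}{D'}\Big),\quad
c_2=\frac{B}{1+B^2}\Big(\frac1{D'}+\frac{AB}{D}\Big),\quad
c_3=\frac{AB}{1+A^2B^2}\Big(\frac BD+\frac{A}{D'}\Big).
\end{equation}
The half-angles of $T_0$ have tangents $1/(AD)$, $A/D$ and $AB^2/D$, and the faces of the other type are symmetric to it. So all angles are smooth functions of $(A,B)\in[0,\infty)^2$. Expanding at the slope of a face at $v$, and using that the $c_i$ are Lipschitz, we obtain
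\begin{equation}\label{taylor}
\Theta_v(u)-2\pi=L_\xi u(v)+O\big(|\nabla u-\xi|\,|\nabla^2u|\big).
\end{equation}

Finally, let $b$ be a bounded function on $H$, and let $\lambda_v\in[0,1]$ equal $1$ outside a finite set. The system
\begin{equation}\label{system}
(1-\lambda_v)\big(\Theta_v(w)-2\pi\big)=\lambda_v(w_v-b_v),\qquad v\in H,
\end{equation}
is monotone, and large constants of either sign are super- and subsolutions. It has a solution by Perron's method, which is unique by the maximum principle. By compactness and uniqueness, the solution depends continuously on $(\lambda,b)$. The Dirichlet problem for flat functions is a special case.

\subsection{Sign changes of discrete harmonic functions}
The path arguments below are of the kind used by Tutte \cite{Tu} and Floater \cite{Fl}.

\begin{lem}\label{alternate}
Fix positive weights on the edges of $\mathcal T_H$, and let $m\in\{2,4\}$. Suppose that $g$ is harmonic at $0$ and equals $g(0)$ at $m$ consecutive neighbors of $0$. Then there is a harmonic function $\varphi$ on $H$ with $\varphi(0)=0$ such that, for all small $\epsilon>0$, the function $g+\epsilon\varphi-g(0)$ has alternating signs at $m+2$ neighbors of $0$.
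\end{lem}
\begin{proof}
Any function on $B_1$ which is harmonic at $0$ extends harmonically to $H$. Indeed, extend it arbitrarily along the rows $y=0$ and $y=-1$. The equations along one row form a two-term recursion for the next row, so the other rows can be filled in one at a time.

If $g$ is constant on $B_1$, let $\varphi$ alternate at all six neighbors, with sizes that make it harmonic at $0$. Otherwise $g-g(0)$ takes both signs at the remaining neighbors. Choose $\varphi$ at the $m$ neighbors so as to continue this alternation, and use one more neighbor to make $\varphi$ harmonic at $0$.
\end{proof}

\begin{lem}\label{deform}
Every function $u$ flat on $B_n$ can be joined to an affine function by a continuous path of functions flat on $B_n$, all with slope $\nabla u(T_0)$ on $T_0$.
\end{lem}
\begin{proof}
For $s\in[0,1]$ and a slope $\beta$, let $u^{s,\beta}$ be the flat function with values $su_v+\beta\cdot v$ on $S_n$. By the maximum principle, $|u^{s,\beta}_v-\beta\cdot v|\le\max|u|$. So the continuous map $\beta\mapsto\nabla u^{s,\beta}(T_0)$ differs from the identity by a bounded amount, and it is onto.

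It is also injective. Otherwise some harmonic function $g$ with nonconstant linear boundary values has a constant value $t$ on $T_0$. By the strong maximum principle, $t$ lies strictly between the extreme boundary values. Apply Lemma \ref{alternate} with $m=2$, and put $g'=g+\epsilon\varphi$. For small $\epsilon$, the sets $\{g'>t\}$ and $\{g'<t\}$ meet $S_n$ in arcs. From the four alternating neighbors we can follow two increasing and two decreasing paths of $g'$ to $S_n$. The increasing paths and the first arc contain a cycle through $0$ which separates the decreasing paths. But these both end in the second arc, a contradiction.

Hence a unique $\beta(s)$ gives the slope $\nabla u(T_0)$. It is continuous, being bounded with closed graph. The function $u^{0,\beta(0)}$ is affine, and $\beta(1)=0$.
\end{proof}

\subsection{Small perturbations of a Doyle spiral}
We use three standard linear estimates, with constants polynomial in the ellipticity ratio.
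\begin{enumerate}[(L1)]
\item If $L_\xi\varphi=0$ on $B_{R-1}$, then $R|\nabla\varphi|+R^2|\nabla^2\varphi|\le\Lambda\max_{B_R}|\varphi|$ on $B_{R/2}$.
\item If $|L_\xi f|\le\beta$ on $B_{R-1}$, then $f$ is within $\Lambda\beta R^2$ of the $L_\xi$-harmonic function with the same values on $S_R$.
\item Under the same assumption, $|\nabla^2f(0)|\le\Lambda\big(R^{-2}\max_{B_R}|f|+\beta\log2R\big)$.
\end{enumerate}
Estimate (L1) follows from the Caccioppoli inequality for $\varphi$ and its differences, together with the discrete Sobolev inequality. Estimate (L2) follows by comparison with $|v|^2$. For (L3), apply (L1) and (L2) to the differences of the harmonic replacements of $f$ on consecutive dyadic balls, as in \cite{Wa}.

\begin{lem}\label{approxmax}
Let $w$ be flat on $B_R$, and let $\delta\le1/\Lambda$. Suppose that $|\nabla f-\xi|\le\delta$, $|\nabla^2f|\le\delta/R$ and $|L_\xi f|\le\delta^2/R$ on $B_{R-1}$. Then for $j\le R$, the maximum and the minimum of $w-f$ on $B_j$ are within $\Lambda\delta^2R$ of those on $S_j$.
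\end{lem}
\begin{proof}
By \eqref{taylor}, adding $\Lambda\delta^2|v|^2/R$ to $f$ makes the angle sums at least $2\pi$, and subtracting it makes them at most $2\pi$. Now use \eqref{compare} and the maximum principle.
\end{proof}

The next lemma is a discrete small perturbation theorem, in the spirit of Savin \cite{Sa}.

\begin{lem}\label{small}
Let $\Pi$ be a quadratic polynomial with gradient $\xi$ at $0$, with $L_\xi\Pi=0$, and with Hessian of norm at most $m$. Let $w$ be flat on $B_R$, $R\ge4$, with $|w-\Pi|\le\beta R^2$. If $\beta\le m$ and $mR\log R\le1/\Lambda$, then
\[
|\nabla w-\xi|\le\Lambda mR\quad\text{and}\quad|\nabla^2(w-\Pi)|\le\Lambda(\beta+m^2R\log R)\qquad\text{at }0 .
\]
\end{lem}
\begin{proof}
\emph{Step 1.} Suppose that $f=w-\xi\cdot v-\mathrm{const}$ satisfies $|f|\le\delta R$ on a ball $B_R$ on which $w$ is flat, and that $\delta\le1/\Lambda$. We claim that on $B_{R/4}$ the function $f$ is within $\Lambda\delta^{1.05}R$ of an $L_\xi$-harmonic function.

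If $\delta^{0.1}R<1$, this follows from \eqref{taylor} and (L2). Otherwise put $h=\lfloor\delta^{0.1}R\rfloor$ and $E_T=\min(|\nabla f(T)|,|\nabla f(T)|^2)$. The function $f$ is harmonic for the weights \eqref{compare}. The Caccioppoli inequality and \eqref{weights} give
\[
\sum_{T\subset B_{R/2}}E_T\le\Lambda\delta^2R^2 .
\]
Let $\bar f$ be the convolution of $f$ with a nonnegative kernel of mass one, supported in $B_h$, whose differences of order $j\le 2$ are $O(h^{-2-j})$. On each face, the three angles of $w$ differ from their linearizations at $\xi$ by errors which are $O(E_T)$ and have sum zero. Hence, on $B_{R/2-h-2}$,
\[
|L_\xi\bar f|\le Ch^{-3}\sum_{T\subset B_{R/2}}E_T\le\Lambda\delta^{1.7}/R,\qquad|\nabla\bar f|\le C\delta^{0.9},\qquad|\nabla^2\bar f|\le C\delta^{0.8}/R .
\]
Choose an annulus of width $6h$ in $B_{R/2}\setminus B_{R/4}$ on which $\sum E_T\le\Lambda\delta^2Rh$, and let $S_j$ be its middle sphere. About each $v\in S_j$ there is a sphere of radius between $h$ and $2h$ along which $\sum E_T\le\Lambda\delta^2R$. By the Cauchy--Schwarz inequality, the oscillation of $f$ on it is at most $\Lambda(\delta^2R+\delta\sqrt{Rh})\le\Lambda\delta^{1.05}R$. By the maximum principle the same bound holds inside it. So $|f-\bar f|\le\Lambda\delta^{1.05}R$ on $S_j$. Lemma \ref{approxmax}, applied to $\xi\cdot v+\bar f$ with $\Lambda\delta^{0.8}$ in place of $\delta$, extends this bound to $B_j$. The claim follows by applying (L2) to $\bar f$.

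\emph{Step 2.} By Step 1 and (L1), there is a slope $\xi'$ with $|\xi'-\xi|\le\Lambda\delta$ such that
\[
|w-\xi'\cdot v-\mathrm{const}|\le\Lambda\delta R'^2/R+\Lambda\delta^{1.05}R\qquad\text{on }B_{R'},\quad 1\le R'\le R/8 .
\]
Take $R'=\lfloor R/\Lambda_1\rfloor$ with $\Lambda_1=8\Lambda$. If $\delta$ is smaller than a fixed negative power of $M$, the right side is at most $\delta R'/2$. We iterate until the radius is less than $\Lambda_1$. The changes of slope are summable, so $|\nabla w-\xi|\le\Lambda\delta$ at the center. Using this about each vertex of $B_{R/2}$, with $\delta=CmR$, we get $|\nabla w-\xi|\le\Lambda mR$ on $B_{R/2}$.

\emph{Step 3.} Now put $f=w-\Pi$. By \eqref{taylor}, $|L_\xi f|\le\Lambda mR(m+|\nabla^2f|)$ on $B_{R/2}$. Let $t_v$ be the distance from $v$ to the complement of $B_{R/2}$, and let $Y=\max t_v^2|\nabla^2f(v)|$. Applying (L3) on the ball of radius $\lceil t_v/2\rceil$ about $v$ gives
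\[
Y\le\Lambda\beta R^2+\Lambda mR\log R\,(mR^2+Y).
\]
The term containing $Y$ on the right can be absorbed, and the lemma follows.
\end{proof}

\section{Scherk-type solutions of the limit equation}\label{sec:3}

By \eqref{taylor}, the continuum limit of the packing equation is
\begin{equation}\label{pde}
(c_1+c_3)V_{xx}+2c_3V_{xy}+(c_2+c_3)V_{yy}=0,\qquad c_i=c_i(\nabla V).
\end{equation}
The Legendre transform $z=\nabla U(\xi)$, $V(z)=\xi\cdot z-U(\xi)$ satisfies $\nabla V=\xi$ and $D^2V=(D^2U)^{-1}$. It turns \eqref{pde} into the linear equation
\begin{equation}\label{hodo}
(c_2+c_3)U_{pp}-2c_3U_{pq}+(c_1+c_3)U_{qq}=0 .
\end{equation}

\subsection{Solutions on a compact hexagon}
Define linear forms $x_k$, $k\in\ZZ/6$, by $x_0=x$, $x_1=y$, $x_2=y-x$ and $x_{k+3}=-x_k$. They are permuted by the rotations of the lattice, and they divide the plane of slopes into six cones $\{px_k+qx_{k+1}:p,q\ge0\}$. The $k$-th \textbf{chart} uses the coordinates $(x,y)=(x_k,x_{k+1})$, the dual coordinates $(p,q)$, and the corresponding $A,B$. Formulas \eqref{ci} hold in every chart.

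Allowing $A$ and $B$ to vanish compactifies the plane of slopes to a closed hexagon $\Sigma$, covered by the six squares $0\le A,B\le1$. Its $k$-th side lies at infinity in the direction $x_k$. Put
\[
W=\{d\in\RR^{\ZZ/6}:\ d_{k+3}=d_k,\ d_0+d_1+d_2=0\}.
\]

\begin{lem}\label{exist}
There are solutions $U_d$ of \eqref{hodo}, depending linearly on $d\in W$, such that in the $k$-th chart
\[
U_d=d_kp+d_{k+1}q+G(A,B),
\]
where $G$ is real analytic on $[0,\infty)^2$.
\end{lem}
\begin{proof}
We regard $\Sigma$ as the orbit space of a toric surface, as in \cite{Gu}. Write $A=|\zeta_1|^2$ and $B=|\zeta_2|^2$. The six copies of $\CC^2$ glue by monomial maps to a compact toric surface $X$, whose quotient by the real torus is $\Sigma$. The Hermitian metric
\[
\frac{c_1}{A}|d\zeta_1|^2+\frac{c_2}{B}|d\zeta_2|^2+\frac{c_3}{AB}|d(\zeta_1\zeta_2)|^2
\]
does not depend on the chart. By \eqref{ci} it is real analytic and positive definite on all of $X$. Let $\Delta$ be the trace of the complex Hessian in this metric. On torus invariant functions, $\Delta U=0$ is equation \eqref{hodo}.

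Let $\tau_k$ be a unit lattice vector with $x_k(\tau_k)=0$, and put
\[
U^0_d=-2\sum_{k=0}^2d_k\log\big(2\cosh(\xi\cdot\tau_k/2)\big).
\]
This function has the required form in every chart. Linear functions of $\xi$ are annihilated by $\Delta$, so $\Delta U^0_d$ extends analytically to $X$.

The elliptic operator $\Delta$ has index zero. By the maximum principle, its kernel consists of the constants and its range does not contain $1$. So the range is the kernel of a unique functional with value $1$ on $1$. By uniqueness, this functional is invariant under the rotations of the lattice. The three rotated copies of $d$ have sum zero, so the functional vanishes on $\Delta U^0_d$. Thus $\Delta\varphi=-\Delta U_d^0$ has a solution on $X$, unique if we require it to vanish over $\xi=0$. It is torus invariant and real analytic, hence analytic in $(A,B)$. Take $U_d=U^0_d+\varphi$.
\end{proof}

From now on $d$ lies in a compact annulus $\mathcal K\subset W\setminus\{0\}$, on which constants may depend. The map $Z_d=\nabla U_d$ extends analytically to $\Sigma$:
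\begin{equation}\label{Z}
x=d_k-\tfrac12AG_A,\qquad y=d_{k+1}-\tfrac12BG_B .
\end{equation}
It sends the $k$-th side into the line $x_k=d_k$. Put $P=(AG_A)_A$, $Q=G_{AB}$ and $P^*=(BG_B)_B$. Then
\begin{equation}\label{PQ}
4U_{pp}=AP,\qquad4U_{pq}=ABQ,\qquad4U_{qq}=BP^*,
\end{equation}
and \eqref{hodo} becomes
\begin{equation}\label{PQR}
\frac{c_2+c_3}{B}\,P-2c_3Q+\frac{c_1+c_3}{A}\,P^*=0 .
\end{equation}
The coefficients of $P$ and $P^*$ here are positive and analytic, and $c_3=O(AB)$.

\begin{lem}\label{nondeg}
The functions $P$ and $Q$ have no common zero. For $0\le A,B\le2$,
\begin{equation}\label{det}
-\det D^2U_d\asymp AB(P^2+ABQ^2)\asymp AB(P^2+AB).
\end{equation}
Moreover, $|(D^2U_d(\xi))^{-1}|\le Ce^{3\|\xi\|/4}$ for every slope $\xi$.
\end{lem}
\begin{proof}
Fix $\zeta\in\Sigma$. Let $z=Z_d(\zeta)$ and $F=U_d-\xi\cdot z$. The coefficient of growth of $F$ at the $k$-th side is $a_k=d_k-x_k(z)$. These numbers are not all zero, and
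\begin{equation}\label{sum}
a_0+a_2+a_4=a_1+a_3+a_5=0 .
\end{equation}
If $\zeta$ lies on the $k$-th side, then $a_k=0$. So $F$ is analytic near $\zeta$, and we subtract a constant to make $F(\zeta)=0$. We will see that $F$ takes both signs near $\zeta$.

On each component of $\{F>0\}$, the function $F$ is unbounded. Otherwise its extension by zero would be a bounded nonconstant subsolution of $\Delta$ on $X$ minus six complex curves. These curves have real codimension two and are removable, so this contradicts the maximum principle. Thus, in some chart, the component contains points where $a_kp+a_{k+1}q$ is arbitrarily large and $p,q\ge0$. Increasing a coordinate with positive coefficient, we reach a side with positive coefficient without leaving the component. Similarly, each component of $\{F<0\}$ reaches a side with negative coefficient.

Suppose that $F$ has $m$ sectors of alternating signs at $\zeta$. Join each of them, within its component, to such a side. Two paths of the same sign cannot meet or end on the same side, since they would enclose a sector of the opposite sign. So $m$ of the numbers $a_k$ alternate in sign, in the order of the sectors. We apply this to the leading homogeneous term of $F$ at $\zeta$. That term solves the equation with frozen coefficients.

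\emph{Interior point.} If $P=Q=0$, then $D^2F=0$ by \eqref{PQR}. The leading term is a planar harmonic polynomial of degree at least three, in suitable linear coordinates. So all six $a_k$ alternate, contrary to \eqref{sum}.

\emph{Point of the side $B=0$, with $A>0$.} After scaling, the leading term is an axially symmetric harmonic polynomial in $(p-p(\zeta),\zeta_2)\in\RR^3$, of degree $j\ge2$. It has $j+1$ sectors. If $j\ge4$, the coefficients of the other five sides alternate. Then three of them with indices of equal parity have the same sign, contrary to \eqref{sum}. If $j=2$, then $P\ne0$. If $j=3$, then $Q\ne0$.

\emph{Corner.} The leading term has degree $j\ge1$ in $(A,B)$ and satisfies $P+P^*=0$. It is a multiple of $(A+B)^j\mathsf P_j\big(\frac{A-B}{A+B}\big)$, where $\mathsf P_j$ is the Legendre polynomial, and it has $j+1$ sectors. If $j\ge3$, the coefficients of the other four sides alternate. Since the two remaining coefficients vanish, this contradicts \eqref{sum}. So the leading term is a multiple of $A-B$ or of $A^2-4AB+B^2$, and $(P,Q)\neq0$.

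By compactness, $P^2+Q^2\asymp1$. We have $-16\det D^2U_d=AB(ABQ^2-PP^*)$. After $P^*$ is eliminated by \eqref{PQR}, the bracket is a quadratic form in $(P,\sqrt{AB}\,Q)$. It is positive definite on the closed square, because $c_3^2<(c_1+c_3)(c_2+c_3)$ in the interior and the mixed term vanishes when $AB=0$. This proves \eqref{det}.

Finally, choose the chart in which $A,B\le1$ at $\xi$, so that $AB=e^{-\|\xi\|/2}$. Since $|D^2U_d|\le C(|P|+AB|Q|)$,
\[
|(D^2U_d)^{-1}|\le\frac{C}{AB\,(P^2+ABQ^2)^{1/2}}\le\frac{C}{(AB)^{3/2}}.\qedhere
\]
\end{proof}

\subsection{The image polygon}
After a rotation, and possibly replacing $d$ by $-d$, we have $(d_0,d_1,d_2)=(a,b,-a-b)$ with $a,b\ge0$. The images of the corners of $\Sigma$ are then, in order,
\[
(a,b),\quad(a+2b,b),\quad(-a,-2a-b),\quad(-a,-b),\quad(-a-2b,-b),\quad(a,2a+b).
\]
They are the vertices of the simple polygon
\[
\Omega_d=\{|x-y|<a+b\}\cap\big(\{|x|<a\}\cup\{|y|<b\}\big).
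\]
This is a union of two parallelograms centered at $0$, and it is a rhombus if $ab=0$. Off the six lines $x_k=d_k$, the degree of $Z_d$ is the winding number of $\partial\Omega_d$. The Jacobian has constant sign in the interior of $\Sigma$. Hence $Z_d$ is injective there, and $Z_d(\Sigma)=\overline{\Omega_d}$. The Legendre transform $V=V_d$ of $U_d$ is a bounded solution of \eqref{pde} on $Z_d(\RR^2)$.

The two diagonals through the convex corners $\pm(a+2b,b)$ and $\pm(a,2a+b)$ divide the plane into four closed sectors. The two which contain $\pm(1,1)$ are called \textbf{positive}, and the other two \textbf{negative}. These signs are reversed for $-d$. Thus the side of $\Omega_d$ on the line $x_k=d_k$ lies in a sector with the sign of $d_k$.

Let $\sigma_d(z)$ be the distance from $z$ to the diagonals, taken with the sign of the sector. Let $\mu_d$ be the gauge of the star-shaped domain $\Omega_d$, so that $\Omega_d=\{\mu_d<1\}$. Both functions are jointly continuous in $(d,z)$, including at $ab=0$. Each sector $S$ satisfies
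\begin{equation}\label{sector}
(S\setminus\Omega_d)+S\subset S\setminus\Omega_d,
\end{equation}
and contains a unit lattice vector at distance at least $c$ from $\partial S$. Up to sign, this vector is $(1,1)$ for the first pair of sectors. For the second pair it is $(1,0)$ if $b\ge a$, and $(0,-1)$ otherwise.

A point of an open side of $\Sigma$ is a \textbf{fold} if the Jacobian of $(A,B)\mapsto Z_d$ vanishes there. On $B=0$, this means $P=0$. Let $\mathcal S_d$ be the image under $Z_d$ of the folds and the corners.

\begin{lem}\label{boundary}
\begin{enumerate}[(a)]
\item The set $\mathcal S_d$ has at most $C$ points. If $\operatorname{dist}(Z_d(\zeta),\mathcal S_d)\ge\varepsilon$, then $(A,B)\mapsto Z_d$ has a local inverse on the disk of radius $c\varepsilon^4$ about $Z_d(\zeta)$. Its derivatives up to order four are $O(\varepsilon^{-C})$.
\item Suppose that all $d_k$ are nonzero, and that $z\notin\mathcal S_d$ is the image of a point of the side $B=0$ of a chart. If $z\in\partial\Omega_d$, then $\partial\Omega_d$ is horizontal near $z$, and either the exterior lies above it in a positive sector or below it in a negative sector. If $z\in\Omega_d$, then $z$ has exactly two preimages, both on this side, and the limit of $V$ at $z$ from above exceeds its limit from below.
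\item The image of a fold is an interior point of $\Omega_d$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) On $B=0$, equation \eqref{PQR} gives $G_B=P^*=-\beta P$, where $\beta$ is positive and analytic. Hence $Q=-\partial_A(\beta P)$ there. By Lemma \ref{nondeg}, $\beta P$ and its derivative along the side are never both small. So there are at most $C$ folds, and $|P|$ is at least $c$ times the distance to the folds and corners along the side. By \eqref{det}, the Jacobian at $\zeta$ is at least $c\varepsilon^2$. Since $G$ extends analytically to a fixed neighborhood of the unit square, the inverse function theorem applies.

(b) A neighborhood of a boundary point which is neither a fold nor a corner is mapped onto a half-neighborhood of its image. If $z\in\partial\Omega_d$, the claim follows from this and the description of $\Omega_d$.

If $z\in\Omega_d$, the other half-neighborhood is also covered, so $z$ has a second preimage. By injectivity, it is a boundary point covering the opposite half-neighborhood, and there is no third preimage. The six lines are distinct, so both preimages lie on the same side of $\Sigma$. They are therefore the only critical points of
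\[
p\longmapsto(x-d_k)p-G(e^{-p/2},0),
\]
where $x$ is the first coordinate of $z$. The two critical values are the limits of $V$ at $z$. By \eqref{Z} and $G_B=-\beta P$, the upper half-neighborhood comes from the preimage with $P>0$. This is the local maximum, and the other preimage is the local minimum.

(c) At a fold $(p_0,B=0)$, the leading term in the proof of Lemma \ref{nondeg} is a multiple of $(p-p_0)^3-\beta'(p-p_0)B$ with $\beta'>0$. By \eqref{Z}, the image of a small semicircle $(p-p_0)^2+B=t^2$ starts on a horizontal ray from the image of the fold, crosses the four quadrants in order, and ends on the same ray. This is impossible at a boundary point of the polygon.
\end{proof}

\section{Discrete Scherk functions}\label{sec:4}

Throughout this section, $n\ge M^K$ with $K$ large, $d\in\mathcal K$ and $\|\xi\|\le\log M+1$. Put $z_v=Z_d(\xi)+v/n$ for $v\in H$. By Lemma \ref{nondeg} and the inverse function theorem, $V_d$ is smooth on the disk of radius $1/\Lambda$ about $z_0$. On this disk $\|\nabla V_d\|\le\log M+2$, and the derivatives of $V_d$ up to order three are at most $\Lambda$.

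\subsection{The construction}
Let $u$ be a bounded function on $H$. We impose the values $u\pm N$ outside the polygon, with $N$ large, in analogy with the infinite boundary values of Jenkins and Serrin \cite{JS}. To keep the solution continuous in $(d,\xi)$, we switch vertices on and off one at a time along each side.

Let $[t]_I$ be the point of an interval $I$ nearest to $t$. For $v=(x,y)$ and a small $\tau>0$, put
\[
o_v=\sqrt\tau\,\big(2+\tanh(x+\sqrt2\,y)\big),\qquad
\lambda_v=\Big[1+\frac{\mu_d(z_v)-1+o_v}{\tau}\Big]_{[0,1]},\qquad
\sigma_v=\Big[\frac{\sigma_d(z_v)}{\tau}\Big]_{[-1,1]} .
\]
Let $w=w_{d,\xi}$ solve \eqref{system} with $b=u+N\sigma$. We choose $\tau$ small and $N$ large in terms of $n$, $M$, $\mathcal K$ and $\sup|u|$, but independently of $(d,\xi)$. Then $w_{d,\xi}$ is continuous in $(d,\xi)$.

A vertex is \textbf{free} if $\lambda_v=0$ and \textbf{fixed} if $\lambda_v=1$. The angle sum of $w$ is $2\pi$ at free vertices, and all vertices with $z_v\notin\Omega_d$ are fixed. For small $\tau$ we have the following properties.
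\begin{enumerate}[(P1)]
\item If $\lambda_v>0$ and $\sigma_v>-1$, there is a unit lattice vector $\omega$ such that $\lambda=\sigma=1$ at $v+j\omega$ for all $j\ge1$. The same holds with the signs of $\sigma$ reversed.
\item In the cone over a side of $\Omega_d$, the non-free vertices with $z_v\in\Omega_d$ lie on a single row parallel to that side. This row consists of an interval of free vertices and an interval of fixed vertices, with at most one vertex between them. We call this place a \textbf{step}.
\item The component of $0$ in the set of free vertices is adjacent to non-free vertices with $\sigma=1$ and to non-free vertices with $\sigma=-1$.
\end{enumerate}
For (P1), note that $z_v$ is within distance $n^{-2}$ of $S\setminus\Omega_d$ for some positive sector $S$, and use \eqref{sector}. For (P2), note that $\mu_d=x_k/d_k$ in the cone. The numbers $o_v$ are monotone along rows, and they are more than $\tau$ apart on the finite set which matters. For (P3), a disk of radius $1/\Lambda$ near $z_0$ lies in one of the two parallelograms. By symmetry and convexity, a tube of width $1/\Lambda$ in $\Omega_d$ joins it to the center. The larger parallelogram joins the center to sides of both signs.

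Let $e_1=\{0,\omega_3\}$ and $\kappa(u)=(\kappa_{e_0}(u),\kappa_{e_1}(u))$. The pair $(\nabla u(T_0),\kappa(u))$ determines $u-u(0)$ at the four consecutive neighbors $-\omega_2,\omega_1,\omega_3,\omega_2$ of the origin.

\begin{lem}\label{contact}
Suppose that $u$ is flat on $B_n$ and that all non-fixed vertices lie in $B_{n-1}$. Then $(\nabla w(T_0),\kappa(w))\ne(\nabla u(T_0),\kappa(u))$.
\end{lem}
\begin{proof}
Suppose that equality holds, and put $g=w-u$ and $t=g(0)$. By \eqref{compare},
\[
(1-\lambda_v)\Delta_\eta g(v)=\lambda_v(g_v-N\sigma_v),\qquad v\in H .
\]
The maximum principle gives $|g|\le N$. The strong maximum principle and (P3) give $|t|<N$. Lemma \ref{alternate} with $m=4$ provides $g'=g+\epsilon\varphi$ such that $g'-t$ alternates in sign at all six neighbors of $0$. We take $\epsilon$ so small that, on $B_n$, $g'-t$ has the sign of $g-t$ wherever the latter is nonzero.

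Start at a neighbor where $g'>t$, and follow a strictly increasing path of $g'$. Stop at the first vertex with $\lambda>0$ and $\sigma>-1$. Any other vertex of the path is free or has $\sigma=-1$. In the second case it is not fixed, since $g=-N$ is impossible there. In both cases $\Delta_\eta g'\ge0$, so the vertex has a higher neighbor and the path continues. After stopping, extend the path to infinity by the ray in (P1), on which $g=N$.

This gives three positive paths. In the same way we get three negative paths, which end with rays on which $g=-N$. Positive and negative paths are disjoint. Two of the positive paths go to infinity in the same sector, and we join them far away through vertices with $\sigma=1$. We obtain a cycle through $0$ which meets no negative path and has a negative initial edge on each side. So a negative path is trapped in a bounded region, a contradiction.
\end{proof}

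\subsection{Approximation by the continuous solution}
For a quadratic function with Hessian $D^2V$, the vector $\kappa$ equals $(V_{xy}+V_{yy},-V_{xy})$. Let $J(d,\xi)$ be this vector for $D^2V=(D^2U_d(\xi))^{-1}$.

\begin{thm}\label{approx}
There is $\alpha>0$ such that
\[
|\nabla w_{d,\xi}(T_0)-\xi|+|n\kappa(w_{d,\xi})-J(d,\xi)|\le n^{-\alpha/4}.
\]
\end{thm}
\begin{proof}
By continuity, we may assume that all $d_k$ are nonzero and that no $z_v$ lies on one of the six lines. Define $\tilde w_v=nV_d(z_v)$ at free vertices, and $\tilde w_v=w_v$ at all others. Put $\varepsilon=n^{-\alpha}$. Call a free vertex \textbf{good} if $\operatorname{dist}(z_v,\mathcal S_d)\ge\varepsilon$ and $v$ is at distance more than $2$ from every step.

\emph{Step 1.} We show that, for a suitable $\alpha>0$,
\begin{equation}\label{L1error}
\sum_{v\text{ good}}|\Theta_v(\tilde w)-2\pi|\le Cn^{1-\alpha}.
\end{equation}
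Let $\delta$ be a large power of $\varepsilon$. For a good vertex $v$, let $(A,B)\in(0,1]^2$ be the coordinates of the preimage of $z_v$.

If $A,B\ge\delta$, Lemma \ref{boundary}(a) shows that the derivatives of $V_d$ up to order four are $O((\delta\varepsilon)^{-C})$ near $z_v$. By \eqref{taylor} and \eqref{pde}, the error at $v$ is $O((\delta\varepsilon)^{-C}n^{-2})$. These vertices contribute $O((\delta\varepsilon)^{-C})$.

Otherwise we may assume $B<\delta$, and then $A\ge c\varepsilon$. The point $z_v$ is within $C\delta$ of the horizontal line containing the image of $B=0$. So there are $O(\delta n^2)$ such vertices. The functions $p$ and $B$ of $z$ are $\varepsilon^{-C}$-Lipschitz near $z_v$, on its side of the line. We claim that the error at $v$ is $O(\varepsilon^{-C}/n)$.

Suppose first that all neighbors of $v$ are free and lie on the same side of the line. The increments of $\tilde w$ are averages of $p$, $q$ or $p+q$ along edges. So on all six faces at $v$, the parameters $(A,B)$ of $\nabla\tilde w$ are within $O(\varepsilon^{-C}/n)$ of their values at $z_v$. The angles are smooth in $(A,B)$ and affine functions are flat, which gives the claim.

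In the remaining case, $z_v$ is within $C/n$ of the line, so $e^{-q/2}=O(\varepsilon^{-C}/n)$ nearby. Put $r=e^{\tilde w}$. Both upper neighbors have radii at least $\varepsilon^Cn^2r_v$, and both lower neighbors have radii at most $\varepsilon^{-C}n^{-2}r_v$. For free neighbors this follows from the size of $q$, because by Lemma \ref{boundary}(b) a jump of $V_d$ across the line has the favorable sign. A non-free neighbor is fixed, and its point $z$ is at distance at least $c\varepsilon^2$ from the diagonals. For it, the bound follows from Lemma \ref{boundary}(b) and the choice of $N$. By (P2) the two horizontal neighbors are free, and their radii are $r_v\exp(\pm p+O(\varepsilon^{-C}/n))$. By \eqref{angles}, up to errors $O(\varepsilon^{-C}/n)$, the three upper angles at $v$ are
\[
2\arctan e^{p/2},\qquad\pi,\qquad2\arctan e^{-p/2},
\]
and the three lower angles are $0$. Their sum is $2\pi$, which proves the claim.

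The total error is $O\big((\delta\varepsilon)^{-C}+\delta\varepsilon^{-C}n\big)$. Taking $\delta=\varepsilon^{C+1}$ with $C$ large, and then $\alpha$ small, gives \eqref{L1error}.

\emph{Step 2.} Put $g=w-\tilde w$ and $R=\lfloor n^{1-\alpha/3}\rfloor$. For large $K$, all vertices of $B_{R+1}$ are good. Let $\chi$ be a nondecreasing function with $|\chi|\le1$ and $\chi(0)=0$. Put $\psi=\chi(g)$ at good vertices and $\psi=0$ elsewhere, and let
\[
E_T=\sum_{v\in T}\big(\theta^T_v(\tilde w)-\theta_v^T(w)\big)\psi_v=\sum_{\{v,v'\}\subset T}\eta^T_{vv'}(g_v-g_{v'})(\psi_v-\psi_{v'}).
\]
Since $\Theta_v(w)=2\pi$ at good vertices, \eqref{L1error} gives $\sum_TE_T\le Cn^{1-\alpha}$. We always have $|E_T|\le2\pi$. Since $g=0$ at non-free vertices, $E_T\ge0$ unless $T$ contains both a good vertex and a free vertex which is not good. There are $O(\varepsilon n)$ such faces. Hence
\begin{equation}\label{energy}
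\sum_{T\subset B_R}E_T\le Cn^{1-\alpha}.
\end{equation}

\emph{Step 3.} Let $\Pi$ be the second order Taylor polynomial of $v\mapsto nV_d(z_v)$ at $0$. It has gradient $\xi$ at $0$ and Hessian of norm at most $\Lambda/n$. Also $L_\xi\Pi=0$, and $|\tilde w-\Pi|\le\Lambda R^3/n^2\le\Lambda n^{1-\alpha}$ on $B_R$.

Apply Lemma \ref{approxmax} to $\Pi$, with $\Lambda R/n$ in place of $\delta$. It shows that on each $S_j$ with $R/2\le j\le R$, the maximum of $g$ is at least $\max_{B_{R/2}}g-\Lambda n^{1-\alpha}$, and its minimum is at most $\min_{B_{R/2}}g+\Lambda n^{1-\alpha}$. Suppose that these two numbers bound an interval of positive length $t$. Choose $\chi$ with slope $1/t$ on this interval and constant on either side. For an edge $e$ of $T\subset B_R$, let $\psi_e$ be the absolute increment of $\psi$ along $e$. By \eqref{weights},
\[
E_T\ge\Lambda^{-1}\min(1,t\psi_e)\,\psi_e .
\]
The sum of $\psi_e$ along $S_j$ is at least $1$, and edges with $\psi_e\ge1/(12R)$ contribute at least $1/2$. Summing over $j$ and using \eqref{energy}, we find $\min(R,t)\le\Lambda n^{1-\alpha}$. For large $K$, this forces $t\le\Lambda n^{1-\alpha}$.

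In all cases, therefore, $|w-\Pi-\mathrm{const}|\le\Lambda n^{1-\alpha}$ on $B_{R/2}$. Lemma \ref{small}, with $m=\Lambda/n$ and $\beta=\Lambda n^{-1-\alpha/3}$, bounds the expression in the theorem by $\Lambda n^{-\alpha/3}\log n$. This is at most $n^{-\alpha/4}$ when $K$ is large.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:5}

\begin{proof}[Proof of the upper bound]
Fix $\varepsilon_0>0$ such that $\Omega_d$ has diameter less than $1/4$ for $|d|\le2\varepsilon_0$, and let $\mathcal K=\{\varepsilon_0/2\le|d|\le2\varepsilon_0\}$. All non-fixed vertices in Section \ref{sec:4} then lie in $B_{n-1}$.

For each $\xi$, Lemma \ref{nondeg} shows that $d\mapsto D^2U_d(\xi)$ is an isomorphism from $W$ onto the plane of symmetric matrices satisfying \eqref{hodo}. Inversion maps the nonzero elements of this plane bijectively onto the nonzero matrices satisfying \eqref{pde}. The latter are parametrized by $(V_{xy}+V_{yy},-V_{xy})$. So $J(\cdot,\xi)$ is a homeomorphism from $W\setminus\{0\}$ onto $\RR^2\setminus\{0\}$, homogeneous of degree $-1$. By \eqref{ci} and \eqref{det}, the map
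\[
\Phi(d,\xi)=(\xi,J(d,\xi))
\]
has a differential whose inverse is bounded by $\Lambda$, for $d\in\mathcal K$ and $\|\xi\|\le\log M+1$.

Fix $\xi_0$ with $\|\xi_0\|\le\log M$. The curve $\Gamma=\{J(d,\xi_0):|d|=\varepsilon_0\}$ separates $0$ from $\infty$. By Lemma \ref{nondeg}, it lies in the disk of radius $CM^{3/4}$ about $0$.

We claim that no function $u$ flat on $B_n$ has $\nabla u(T_0)=\xi_0$ and $n\kappa(u)\in\Gamma$. Suppose that one does. Extend it by zero, and use it in the construction of $w_{d,\xi}$. Put $Y_0=(\xi_0,n\kappa(u))$. On a closed ball of radius $1/\Lambda$ about $Y_0$, the map $\Phi^{-1}$ takes values in $\mathcal K\times\{\|\xi\|\le\log M+1\}$. For $Y=\Phi(d,\xi)$ in this ball, put
\[
F(Y)=\big(\nabla w_{d,\xi}(T_0),\,n\kappa(w_{d,\xi})\big).
\]
The map $F$ is continuous. By Theorem \ref{approx}, $|F(Y)-Y|\le n^{-\alpha/4}\le1/\Lambda$ when $K$ is large. Brouwer's theorem, applied to $Y\mapsto Y_0+Y-F(Y)$, gives $Y$ with $F(Y)=Y_0$. This contradicts Lemma \ref{contact} and proves the claim.

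Now let $u$ be any function flat on $B_n$ with $\nabla u(T_0)=\xi_0$. Along the path of Lemma \ref{deform}, the vector $n\kappa$ starts at $0$, ends at $n\kappa(u)$, and never meets $\Gamma$. Hence $|n\kappa(u)|\le CM^{3/4}$.
\end{proof}

\begin{proof}[Proof of the lower bound]
Let $M\ge M_0$, where $M_0$ is a large constant. Take $\xi=(0,\log(M/2))$, so that $A=1$ and $B=(M/2)^{-1/2}$. By Lemma \ref{nondeg}, there is a unique $d=d(B)\in W$ with
\[
P=\sqrt B,\qquad Q=1\qquad\text{at the point }(1,B).
\]
It depends continuously on $B\ge0$, and $d(0)$ has a fold at $(1,0)$. By Lemma \ref{boundary}(c) and continuity, $Z_{d(B)}(\xi)$ is at distance at least $c$ from $\partial\Omega_{d(B)}$ when $M_0$ is large. By \eqref{PQ} and \eqref{det}, the first component of $J(d(B),\xi)$ has absolute value
\[
\frac{|U_{pp}-U_{pq}|}{|\det D^2U|}\asymp\frac{\sqrt B-B}{B^2}\asymp M^{3/4}.
\]
Multiply $d(B)$ by a constant so large that the distance from $Z_d(\xi)$ to $\partial\Omega_d$ exceeds $2$. This divides $J$ by the same constant. Carry out the construction of Section \ref{sec:4} with $u=0$. Every vertex of $B_n$ is free, so $w_{d,\xi}$ is flat on $B_n$. By Theorem \ref{approx}, for large $K$ we have $\|\nabla w(T_0)\|\le\log M$ and $|\kappa_{e_0}(w)|\ge cM^{3/4}/n$.

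For $2\le M<M_0$, argue in the same way with $\xi=0$ and any $d$ for which the first component of $J(d,0)$ is nonzero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ring}]
By the symmetries of the lattice, Theorem \ref{main} applies to any face and any of its edges. After enlarging $K$, we may use it with $2M$ and $\lfloor n/2\rfloor$. So if a face $T\subset B_{n/2}$ has $\|\nabla u(T)\|\le\log2M$, then $|\kappa_e|\le CM^{3/4}/n$ on its three edges. Crossing an edge $e$ changes $\|\nabla u\|$ by at most $|\kappa_e|$. Starting from $T_0$, the bound $\log2M$ therefore persists along every chain of at most $cnM^{-3/4}$ adjacent faces.
\end{proof}

\end{document}
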